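# Model completions of quasivarieties of pseudocomplemented semilattices, with optimal axioms

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

A *p-semilattice* is a meet-semilattice with 0 and an operation $^*$ such that $x\wedge y=0\iff x\le y^*$. These algebras form a variety $\mathcal P$. Put $1=0^*$. An element $x$ is *dense* if $x^*=0$, and *skeletal* if $x^{**}=x$. The skeletal elements of $A$ form a Boolean algebra $\operatorname{Sk}A$, and $x\mapsto x^{**}$ is a homomorphism onto it [8]. The symbol $\vee$ always denotes the join in $\operatorname{Sk}A$.

A member $A$ of a class is *algebraically closed* (a.c.) if every finite system of equations over $A$ that is solvable in an extension within the class is solvable in $A$. It is *existentially closed* (e.c.) if the same holds when negated equations are allowed.

**Previous results.** Albert and Burris [5] asked whether $\mathcal P$ has a finitely axiomatizable model companion. Adler [1] answered positively with nine axioms, the longest having six universal variables and one existential variable. Four of these come from work on a.c. p-semilattices [3, 12]. To my knowledge this is still the best result. Later papers construct the countable model [2] or treat other signatures [7].

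The variety $\mathcal P$ has continuum many subquasivarieties [4]. The finitely generated ones have model companions [6], but that theorem does not give finite axiomatizations. Apart from Boolean algebras, the only nontrivial proper subquasivariety I know to have been treated is that of Stone semilattices [9], called $\mathcal Q_1$ below. For distributive p-algebras see [11].

**New results.** Let $\mathcal N$ be the quasivariety defined by $x^*=0\Rightarrow x=1$. For $n\ge1$, let $S_n$ be the Boolean algebra $2^n$ with a new element inserted between 1 and all other elements, and let $\mathcal Q_n=ISP(S_n)$. Each part of the first theorem contains Adler's finite axiomatizability theorem as the case $\mathcal K=\mathcal P$.

**Theorem A.** Let $\mathcal K\subseteq\mathcal P$ be a quasivariety.

(a) $\mathcal K$ has a model completion if and only if it is trivial, the class of Boolean algebras, $\mathcal N$, or $\mathcal P$. In every case the model completion is finitely axiomatizable.

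(b) If $\mathcal K$ is generated by distributive p-semilattices, then it has a finitely axiomatizable model companion. This covers the infinite chain $\mathcal Q_1\subsetneq\mathcal Q_2\subsetneq\cdots$, whose members have no model completion.

For $\mathcal P$ itself we determine the exact number of variables needed. In the following axioms $d,z$ range over dense elements, $u,y$ over skeletal elements, and free variables are universally quantified.

- **(D)** $a\wedge b\le c\ \Rightarrow\ \exists x\,(a\le x,\ c\le x,\ x\wedge b\le c)$.
- **(H)** $u\le d\ \Rightarrow\ \exists y\,(u\vee y\le d,\ u\vee y^*\le d)$.
- **(E1)** $a\not\le b,\ a\not\le c\ \Rightarrow\ \exists z\,(b\le z,\ c\le z,\ a\not\le z)$.
- **(E2)** $a\not\le b\ \Rightarrow\ \exists y\,(y\le a,\ y\not\le b,\ y\wedge b\le d)$.
- **(E3)** $a,b\notin\operatorname{Sk}\ \Rightarrow\ \exists y\,(a\wedge y\notin\operatorname{Sk},\ b\wedge y^*\notin\operatorname{Sk})$.
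- **(E4)** $a\notin\operatorname{Sk},\ a^{**}\le c,\ u\le c\ \Rightarrow\ \exists y\,(u\le y\le c,\ a\wedge y\notin\operatorname{Sk})$.

Applying (D) twice shows that it is equivalent to *distributivity*: if $a\wedge b\le c$, then $c=a'\wedge b'$ for some $a'\ge a$ and $b'\ge b$. Axioms (D) and (H) are variants of (AC1) and (AC4) in [1, 3].

**Theorem B.** A p-semilattice is a.c. in $\mathcal P$ if and only if it satisfies (D) and (H). It is e.c. in $\mathcal P$ if and only if it also satisfies (E1)–(E4).

Thus $\forall\forall\forall\exists$-sentences suffice. This is optimal.

**Theorem C.** Neither class in Theorem B can be axiomatized relative to $\mathcal P$ by any set of sentences that each use at most three variables (reuse allowed) or have a prefix $\forall x\forall y\exists z_1\cdots\exists z_m$.

Theorem B also corrects the literature. The characterizations of a.c. p-semilattices from [12] and [3], as stated in [1, Theorems 4.1 and 4.3], are false; Section 4 gives a counterexample. Our proofs use no result of [1, 3, 12].

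## 2. Preliminaries

**Generation.** The subalgebra generated by $X$ consists of the elements $b\wedge\bigwedge X'$, where $X'\subseteq X$ is finite and $b$ lies in the Boolean algebra generated by $\{x^{**}:x\in X\}$. Hence $\mathcal P$ is locally finite. The dense elements form a filter, and every common upper bound of $x$ and $x^*$ is dense.

**The algebras $\mathbb B[L]$.** Let $\mathbb B$ be a nontrivial Boolean algebra and $L$ a finite lattice. Placing $L$ above $\mathbb B\setminus\{1\}$ gives a p-semilattice $\mathbb B[L]$ with skeleton $\mathbb B$ and dense filter $L$. Write $\widehat{\mathbb B}=\mathbb B[\{e<1\}]$, so $S_n=\widehat{2^n}$.

If $L$ is distributive, then $\mathbb B[L]$ is a distributive lattice and satisfies (D). If $\mathbb B$ is atomless, then $\mathbb B[L]$ satisfies (H): for $u\ne1$ take $0<y<u^*$. Both axioms are preserved by products.

**Separating maps.** For $0\ne a\in A$, let $\mathbb B_a$ be the Boolean algebra of skeletal elements below $a^{**}$, and let $\pi:A\to\mathbb B_a$ be the homomorphism $x\mapsto x^{**}\wedge a^{**}$. Define $h_a:A\to\widehat{\mathbb B}_a$ by
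$$h_a(x)=\begin{cases}e&\text{if }a\le x^{**}\text{ and }a\not\le x,\\ \pi(x)&\text{otherwise.}\end{cases}$$
The filter $\{x:a\le x\}$ is contained in $\pi^{-1}(1)$ and has the same skeletal elements. So $h_a$ is a homomorphism, and $h_a(x)=1\iff a\le x$. Together these maps embed $A$ in a product of algebras $\widehat{\mathbb B}$, as in Jones [10].

In a finite product $\prod_j\widehat{\mathbb B}_j$, let $1_j$ have entry 1 at $j$ and 0 elsewhere. Let $e_j$ have entry $e$ at $j$ and 1 elsewhere. Then
$$x=x^{**}\wedge\bigwedge\{e_j:1_j\not\le x\}.\tag{1}$$

**The extension property.** A map is *over $C$* if it fixes $C$ pointwise. Say that $A\in\mathcal K$ has *EP for $\mathcal K$* if, for each finite $C\le A$, every finite extension of $C$ in $\mathcal K$ embeds in $A$ over $C$. We use three standard facts.

- By local finiteness, EP implies e.c.
- If the e.c. members form an elementary class and all have EP, their theory eliminates quantifiers and is the model completion.
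- A quasivariety with a model completion has the amalgamation property, and amalgamation implies that its e.c. members have EP.

The one-element algebra has no proper extension and satisfies all our axioms, so we ignore it in the proofs.

## 3. Constructing homomorphisms

**Lemma 1.** Assume (D). If $X$ is finite and $x\wedge b\le c$ for all $x\in X$, then $X\cup\{c\}$ has an upper bound $t$ with $t\wedge b\le c$.

*Proof.* Start with $t=c$. For the next $x\in X$, apply (D) to $x\wedge b\le t$. This gives $t'\ge x,t$ with $t'\wedge b\le t\wedge b\le c$. ∎

**Lemma 2.** Let $A$ satisfy (D) and let $C\le A$ be finite. There is a finite family of pairs $(c_i,d_i)$, with $c_i\in C$ and $d_i\in A$ dense, such that
$$a=a^{**}\wedge\bigwedge\{d_i:c_i\not\le a\}\qquad\text{for all }a\in C.\tag{2}$$

*Proof.* Fix $a\in C$. Put $I_a=\{c\in C:c\le a^{**},\ c\not\le a\}$ and $X_c=\{x\in C:c\not\le x\}$. Every choice of $x_c\in X_c$ satisfies
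$$a^{**}\wedge\bigwedge_{c\in I_a}x_c\le a.$$
Otherwise the left side would be some $c_0\in I_a$, giving $c_0\le x_{c_0}$.

We replace the sets $X_c$, one at a time, by single upper bounds, preserving this inequality. For each choice of the other entries, Lemma 1 gives a suitable upper bound of $X_c$. Let $d_{a,c}$ be the meet of these finitely many bounds. It is dense because $a,a^*\in X_c$.

Take all pairs $(c,d_{a,c})$ with $a\in C$ and $c\in I_a$. In (2), "$\le$" holds because $d_{a',c}$ bounds $X_c$, and "$\ge$" follows from the displayed inequality. ∎

**Lemma 3.** Let $B$ be finite and $\beta:\operatorname{Sk}B\to\operatorname{Sk}A$ a Boolean homomorphism. Take finitely many $c_i\in B$ and dense $d_i\in A$. Suppose $\beta(v)^*\le d_i$ for every atom $v$ of $\operatorname{Sk}B$ with $v\wedge c_i\ne0$. Then
$$g(x)=\beta(x^{**})\wedge\bigwedge\{d_i:c_i\not\le x\}$$
is a homomorphism $B\to A$ extending $\beta$.

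*Proof.* The map preserves meets, since $c_i\not\le x\wedge x'$ exactly when $c_i\not\le x$ or $c_i\not\le x'$. If $b$ is skeletal and $c_i\not\le b$, some atom $v\le b^*$ has $v\wedge c_i\neq0$, so $\beta(b)\le\beta(v)^*\le d_i$. Thus $g$ extends $\beta$. As the $d_i$ are dense, $g(x)^*=\beta(x^{**})^*=g(x^*)$. ∎

A skeletal element $p$ *detects* $s$ if $p\wedge s$ is not skeletal, that is, if $p\wedge s^{**}\not\le s$. It *hits* $s$ if $p^*$ does not detect $s$. Both properties persist when $p$ is enlarged. For dense $s$ they mean $p\not\le s$ and $p^*\le s$, respectively.

Consider the following $\forall\exists$-sentences, in which $p,q,p',q'$ are skeletal.

- **(R1)** If $p$ hits $s$ and $q$ hits $t$, then there are disjoint $p'\le p$, $q'\le q$ with the same properties.
- **(R2)** The same holds with "detects" in place of "hits".
- **(R3)** If $p$ hits $s$, and $q$ detects $t$ but not $s$, then there are disjoint $p'\le p$, $q'\le q$ such that $p'$ hits $s$ and $q'$ detects $t$.

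**Lemma 4.** (D) and (H) imply (R1). (E3) implies (R2). (D) and (E4) imply (R3).

*Proof.* (R1): Put $r=p\wedge q$ and $m=(p\wedge r^*)^*\wedge s^{**}$. Then $r^*\wedge m=p^*\wedge s^{**}\le s$. Lemma 1 gives $d\ge r^*,s^*,s$ with $d\wedge m\le s$, and this $d$ is dense. Obtain $d'$ in the same way from $q,t$. Apply (H) to $r^*\le d\wedge d'$ to get $y$, and set
$$p'=(p\wedge r^*)\vee(r\wedge y),\qquad q'=(q\wedge r^*)\vee(r\wedge y^*).$$
These are disjoint, and $(p')^*\wedge s^{**}=(r^*\vee y^*)\wedge m\le s$. Likewise $q'$ hits $t$.

(R2): Apply (E3) to $p\wedge s$ and $q\wedge t$. Take $p'=p\wedge y$ and $q'=q\wedge y^*$.

(R3): Lemma 1 gives $c\ge p^*,q$ with $c\wedge s^{**}\le s$. Apply (E4) with $a=q\wedge t$ and $u=p^*$. Take $p'=y^*$ and $q'=q\wedge y$. ∎

**Lemma 5.** Let $C\le A$, let $B\ge C$ be finite, and let $J\subseteq I$ be finite sets. For $i\in I$ let $c_i\in B$ and let $Z_i\subseteq A$ be finite. For $j\in J$ let $y_j\in\operatorname{Sk}A$ and $z_j\in A$. Suppose that, for all $i\in I$, $j\in J$ and atoms $u$ of $\operatorname{Sk}C$:

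1. if $u\wedge c_i\ne0$, then $u$ hits every element of $Z_i$;
2. if $u\wedge c_j=0$, then $u\wedge y_j=0$;
3. $y_j$ detects $z_j$, and detects no element of $Z_i$ if $i\ne j$.

Assume that $A$ satisfies (R1)–(R3), or just (R1) if $J=\emptyset$. Then there is a Boolean homomorphism $\beta:\operatorname{Sk}B\to\operatorname{Sk}A$ over $\operatorname{Sk}C$ such that:

- $\beta(v)$ hits every element of $Z_i$, for each atom $v$ of $\operatorname{Sk}B$ with $v\wedge c_i\ne0$;
- $y_j\wedge\beta(c_j^{**})$ detects $z_j$, for each $j\in J$.

*Proof.* For each triple $(i,v,s)$ with $v\wedge c_i\ne0$ and $s\in Z_i$, let $p_{ivs}$ be the atom of $\operatorname{Sk}C$ above $v$. It hits $s$.

Apply (R1)–(R3) to one pair of elements at a time, shrinking the $p_{ivs}$ and $y_j$ while they still hit $s$ and detect $z_j$. Shrinking preserves disjointness and non-detection. So after finitely many steps the $p_{ivs}$ are pairwise disjoint, the $y_j$ are pairwise disjoint, and $p_{ivs}\wedge y_j=0$ for $i\ne j$.

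Let $P$ be the join of all $p_{ivs}$. Partition each atom $u$ of $\operatorname{Sk}C$ into pieces, and assign them to atoms of $\operatorname{Sk}B$ below $u$:

- for $v\le u$, assign $p_{ivs}$ to $v$;
- assign each nonzero $u\wedge y_j\wedge P^*$ to some $v\le u$ with $v\wedge c_j\ne0$, which exists by condition 2;
- assign the remainder of $u$ to any $v\le u$.

Let $\beta(v)$ be the join of the pieces assigned to $v$. This defines a homomorphism over $\operatorname{Sk}C$ with $\beta(v)\ge p_{ivs}$. Every piece meeting the shrunken $y_j$ is assigned to an atom below $c_j^{**}$. Hence the shrunken $y_j$ lies below $\beta(c_j^{**})$. ∎

## 4. Proof of Theorem B

**Necessity.** Every $A$ embeds in a product of algebras $\widehat{\mathbb B}$ with $\mathbb B$ atomless. Such a product satisfies (D) and (H), whose conclusions are systems of equations. So a.c. algebras satisfy (D) and (H).

Each instance of (E1)–(E4) has a witness in an extension of $A$:

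- For (E1) and (E2), embed $A$ in $A\times\widehat{\mathbb B}_a$ by $(\mathrm{id},h_a)$. Take $z=(1,e)$ and $y=(0,1)$.
- For (E3), embed $A$ diagonally in $A^2$. Take $y=(1,0)$.
- For (E4), use $(\mathrm{id},h_{a^{**}})$. Its second coordinate sends $a$ to $e$ and $c$ to 1. Take $y=(u,1)$.

So e.c. algebras satisfy all six axioms. By local finiteness, the next two propositions give sufficiency.

**Proposition 6.** Let $A$ satisfy (D) and (H), let $C\le A$, and let $B\ge C$ be finite. Then there is a homomorphism $B\to A$ over $C$.

*Proof.* Take the family of Lemma 2. Apply Lemma 5 with $Z_i=\{d_i\}$ and $J=\emptyset$. Condition 1 holds because $u\wedge c_i\ne0$ means $c_i\not\le u^*$, which gives $u^*\le d_i$ by (2). Lemma 3 now gives a homomorphism, and it fixes $C$ by (2). ∎

**Proposition 7.** If $A$ satisfies all six axioms, then $A$ has EP for $\mathcal P$.

*Proof.* Let $C\le A$ and let $B\ge C$ be finite. Take $(c_i,d_i)_{i\in I_0}$ from Lemma 2. Let $J=B\setminus\{0\}$ and $I=I_0\sqcup J$. For $j\in J$ put $c_j=j$, and let $\bar j$ be the least element of $C$ above $j$.

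Iterating (E1), choose a dense $d_j$ above all $a\in C$ with $j\not\le a$, such that $\bar j\not\le d_j$. By (E2) choose skeletal $y_j$ with
$$y_j\le\bar j,\qquad y_j\not\le d_j,\qquad y_j\wedge d_j\le\bigwedge_{i\in I_0}d_i.$$
By (R2) we may take the $y_j$ pairwise disjoint. By Lemma 1, enlarge each $d_j$ so that $d_j\ge y_j^*$, without changing $y_j\wedge d_j$. Now $y_k\le d_j$ for distinct $j,k\in J$, and (2) holds for the whole family indexed by $I$.

Next we arrange $y_j\le d_i$ for each $(i,j)\in I_0\times J$ in turn. If $c_i\not\le\bar j$, then already $y_j\le\bar j\le d_i$. If $c_i\le\bar j$, use (D) to replace $d_i$ by $d_i'\ge d_i,y_j$ with $d_i'\wedge d_j=d_i\wedge d_j$. This preserves (2), because $d_j$ occurs in every meet in (2) in which $d_i$ occurs.

Apply Lemma 5 with $Z_i=\{d_i\}$ and $z_j=d_j$. Condition 1 follows from (2), condition 2 follows from $y_j\le\bar j$, and condition 3 has just been arranged. Lemma 3 gives a homomorphism $g:B\to A$ over $C$.

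The element $y_j\wedge\beta(j^{**})$ lies below $g(j)$ but not below $d_j$. If $j\not\le x$, then $g(x)\le d_j$, so $g(j)\not\le g(x)$. Thus $g$ is injective. ∎

This proves Theorem B, and shows that the six axioms give the model completion of $\mathcal P$.

**A counterexample to the earlier characterizations.** Let $\mathbb A$ be the countable atomless Boolean algebra. According to [1, Theorem 4.1], every finite subalgebra of an a.c. p-semilattice lies in a subalgebra isomorphic to some $2^r\times\widehat{\mathbb A}^{\,s}$.

Let $L=\{d_1<d_2<1\}$. By Theorem B, $\mathbb A[L]$ is a.c. It has exactly three dense elements, whereas $2^r\times\widehat{\mathbb A}^{\,s}$ has $2^s$. So the subalgebra $\{0\}\cup L$ violates that statement. Axiom (AC2), asserted to be necessary in [1, Theorem 4.3], also fails: it demands $z>d_1$ with $z\wedge d_2=d_1$.

One can also check directly that $\mathbb A[L]$ is a.c. Given $L\subseteq C\le\mathbb A[L]$ and a finite $B\ge C$, choose an embedding $\beta:\operatorname{Sk}B\to\mathbb A$ over $\operatorname{Sk}C$. Send a non-dense $x$ to $\beta(x^{**})$. Send a dense $x$ to the largest of $d_2,1$ below it, or to $d_1$ if there is none. This is a homomorphism over $C$.

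The example is not e.c., so it does not contradict the main theorem of [1].

## 5. Proof of Theorem C

Call a formula *narrow* if it is built from atomic formulas using Boolean connectives and quantifier blocks $\exists\bar z\,\varphi$, where each such $\exists\bar z\,\varphi$ has at most two free variables. Both kinds of sentence in Theorem C are equivalent to narrow sentences.

Say that $A$ has *2-EP* if EP for $\mathcal P$ holds for all $C$ generated by at most two elements. If $A$ and $A'$ have 2-EP, every isomorphism between finite subalgebras of $A$ and $A'$ preserves narrow formulas. This follows by induction on formulas: at a quantifier block, restrict the isomorphism to the subalgebra generated by the two parameters, and extend it to the witnesses.

Hence all nontrivial algebras with 2-EP satisfy the same narrow sentences. The e.c. algebras have 2-EP, so it suffices to construct an algebra with 2-EP that fails (D).

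Let $M_3$ be the five-element lattice with atoms $p,q,s$, and let $T=\mathbb A[M_3]$. We build a chain of finite algebras $A_t$ with compatible homomorphisms $r_t:A_t\to T$. Start with the inclusion of $A_0=\{0\}\cup M_3$.

Suppose $C\le A_t$ is generated by $x,x'$, and $B\ge C$ is finite. Choose an e.c. $G\ge A_t$ and an embedding $f:B\to G$ over $C$. The dense elements of $r_t(C)$ are among $1$, $r_t(x)$, $r_t(x')$, $r_t(x\wedge x')$. So $r_t(C)\subseteq\mathbb A[L]$ for some four-element Boolean sublattice $L$ of $M_3$.

Apply Proposition 6 to $G\times\mathbb A[L]$ and its subalgebra $\{(c,r_t(c)):c\in C\}\cong C$. Projecting gives a homomorphism $f':B\to T$ extending $r_t|_C$. The embeddings
$$(\mathrm{id},r_t):A_t\to G\times T,\qquad (f,f'):B\to G\times T$$
agree on $C$. Let $A_{t+1}$ be generated by their images, and let $r_{t+1}$ be the second projection.

Up to isomorphism only countably many pairs $(C,B)$ arise, so we can treat them all. The union $A$ has 2-EP and a homomorphism $r:A\to T$ fixing $M_3$. In $A$ we have $p\wedge q\le s$. If $x\ge p,s$, then $r(x)=1$, so $r(x\wedge q)=q\not\le s$. Thus (D) fails. ∎

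## 6. Proof of Theorem A(a)

### Proper intervals

For skeletal $w$, the set $A|w=\{x:x\le w\}$ is a p-semilattice with pseudocomplement $x^*\wedge w$. Call it a *proper interval* if $0<w<1$. For $B\in\mathcal P$ put
$$B^-=(B\times\{0\})\cup(\operatorname{Sk}B\times\{1\})\le B\times2.$$
Then $B^-\in\mathcal N$. If $C$ is a subalgebra of a proper interval $A|w$, the assignments $(x,0)\mapsto x$ and $(b,1)\mapsto b\vee w^*$ embed $C^-$ in $A$. An extension of this embedding to $B^-$ embeds $B$ in $A|w$ over $C$. Consequently:

$(\ast)$ If $A$ has EP for a quasivariety containing every $B^-$, then all proper intervals of $A$ have EP for $\mathcal P$.

**Lemma 8.** Suppose all proper intervals of $A$ have EP for $\mathcal P$. Let $C\le A$, and let $B\in\mathcal N$ be a finite extension of $C$ with $\operatorname{Sk}B=\operatorname{Sk}C$. Then $B$ embeds in $A$ over $C$.

*Proof.* By induction, assume $B$ is generated by $C$ and one element $x\notin C$. Then $w=x^{**}\in C$ satisfies $0<w<1$, and $B=C\cup B|w$. Choose an embedding $f:B|w\to A|w$ over $C|w$. The map $f\cup\mathrm{id}_C$ is injective. It is a homomorphism, since for $a\in C$ and $t\le w$ we have $f(a\wedge t)=(a\wedge w)\wedge f(t)=a\wedge f(t)$ and $f(t)^{**}=t^{**}$. ∎

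### The model completion of $\mathcal N$

Let $\Sigma$ be the following finite set of $\forall\exists$-sentences:

- the axioms of $\mathcal N$, and (R1)–(R3);
- every proper interval satisfies the six axioms of Theorem B;
- if $0\ne1$, there is a skeletal $w$ with $0<w<1$.

Every member of $\mathcal N$ embeds in a model of $\Sigma$. Indeed, embed it in an e.c. $G\in\mathcal P$. The image lies in the subalgebra consisting of 1 and the non-dense elements. This subalgebra has the same skeleton and proper intervals as $G$, so it satisfies $\Sigma$ by Lemma 4 and $(\ast)$. Hence e.c. members of $\mathcal N$ satisfy $\Sigma$. The next proposition shows that $\Sigma$ axiomatizes the model completion.

**Proposition 9.** Every model $A$ of $\Sigma$ has EP for $\mathcal N$.

*Proof.* Let $C\le A$, and let $B\in\mathcal N$ be a finite extension of $C$. By Proposition 7 and Lemma 8, we may assume that $C\cup\operatorname{Sk}B$ generates $B$. If $\operatorname{Sk}C=\{0,1\}$, then $C=\{0,1\}$, and unless $B=C$ the last axiom lets us first embed one more skeletal element. So assume that $\operatorname{Sk}C$ has at least two atoms.

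Put $W=\operatorname{Sk}C\setminus\{1\}$. Let $J$ be the set of nonzero elements of $B$ lying below a member of $W$. We claim that in $B$,
$$x\not\le x'\ \Longrightarrow\ \text{some }j\in J\text{ has }j\le x\text{ and }j\not\le x'.\tag{3}$$
If $x\wedge(x')^*\ne0$, let $j$ be a nonzero meet of this element with an atom of $\operatorname{Sk}C$. Otherwise write $x'=a\wedge b$ with $a\in C$ and $b$ skeletal. Then $x\le a^{**}\wedge b$. This forces $a\ne1$, hence $a^{**}\in W$, and $j=x$ works.

By (3), the maps $h_j$ identify $B$ with a subalgebra of $\Pi=\prod_{j\in J}\widehat{\mathbb B}_j$. For $x\in B$ we have $1_j\le x\iff j\le x$. The subalgebra
$$C_1=\{x\in\Pi:x^{**}\in W\}\cup\{1\}$$
belongs to $\mathcal N$, contains $C$, and has the same skeleton as $C$. By Lemma 8 we may regard $C_1$ as a subalgebra of $A$.

Let $w_j$ be the least member of $W$ above $1_j$. Working in $C_1$, put
$$Z_j=\{w\wedge e_j:w\in W\},\qquad z_j=w_j\wedge e_j,\qquad p_j=w_j\wedge\bigwedge_{k\ne j}e_k.$$
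Since $p_j\not\le z_j$, axiom (E2) in $A|w_j$ gives a skeletal $y_j\le p_j$ with $y_j\not\le z_j$.

Apply Lemma 5 to $C\le\Pi$, with $I=J$ and $c_j=1_j$. Its conditions hold:

1. If $u\wedge1_j\ne0$, then $u^*\wedge w\le w\wedge e_j$ for all $w\in W$.
2. If $u\wedge1_j=0$, then $y_j\le w_j\le u^*$.
3. The element $y_j$ detects $z_j$, and $y_j\wedge w\le p_j\wedge w\le w\wedge e_k$ for $k\ne j$.

We obtain $\beta:\operatorname{Sk}\Pi\to\operatorname{Sk}A$.

Let $\tilde A$ be the p-semilattice of nonempty downsets of $A$ under intersection. It contains $A$ as the subalgebra of principal downsets. Define
$$d_j=\bigcap_{w\in W}\{a\in A:a\wedge w\le w\wedge e_j\}\in\tilde A.$$
Each set in the intersection contains $w\wedge e_j$ and its pseudocomplement $w^*$, so $d_j$ is dense. Also $w\wedge d_j=w\wedge e_j$ for $w\in W$. A skeletal element of $A$ belongs to $d_j$ exactly when it detects no element of $Z_j$.

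Lemma 3, applied to the pairs $(1_j,d_j)$, therefore gives a homomorphism $g:\Pi\to\tilde A$ extending $\beta$. By (1), $g$ fixes $C$. Since $C\cup\operatorname{Sk}B$ generates $B$, we get $g(B)\subseteq A$.

Finally, $y_j\wedge\beta(1_j)$ belongs to $g(1_j)$ but not to $d_j$. For $x,x',j$ as in (3), it thus belongs to $g(x)$ but not to $g(x')$. So $g$ is injective on $B$. ∎

### There are no other cases

A quasivariety consisting of Boolean algebras is trivial or contains them all. In the latter case its model completion is the theory of atomless Boolean algebras. It remains to prove the following.

**Proposition 10.** If $\mathcal K$ has the amalgamation property and contains a non-Boolean algebra, then $\mathcal K=\mathcal P$ or $\mathcal K=\mathcal N$.

*Proof.* Let $G$ be a nontrivial e.c. member of $\mathcal K$. It has EP for $\mathcal K$. In particular, every finite nontrivial member of $\mathcal K$ embeds in $G$.

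*Case 1: $S_1\in\mathcal K$.* Let $d,d'\ne1$ be dense in $G$, and let $C=\{0,d\wedge d',d,d',1\}$. Embed $C$ in $C\times S_1$ by $(\mathrm{id},h_1)$. There $(1,e)$ is an upper bound of $d,d'$ other than 1. By EP and induction, any finitely many dense elements of $G\setminus\{1\}$ have an upper bound other than 1.

Embed $S_1^{\,n}$ in $G$, and take such a bound $z$ of $e_1,\dots,e_n$. Then $\operatorname{Sk}(S_1^{\,n})\cup\{z\}\cong S_n$. So $\mathcal K$ contains every $S_n$, hence every finite p-semilattice. By local finiteness $\mathcal K=\mathcal P$.

*Case 2: $S_1\notin\mathcal K$.* Then $\mathcal K\subseteq\mathcal N$, and any non-skeletal element generates a copy of $S_1^-$. The class $\mathcal K'=\{B:B^-\in\mathcal K\}$ is closed under subalgebras, products and ultraproducts, so it is a quasivariety containing $S_1$.

It also has amalgamation. Suppose $E\in\mathcal K$ amalgamates $B_1^-,B_2^-$ over $C^-$, and let $w$ be the image of $(1,0)$. Then $E|w$ amalgamates $B_1,B_2$ over $C$, and $(E|w)^-$ embeds in $E$.

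By Case 1, $\mathcal K'=\mathcal P$. By $(\ast)$, Lemma 8 applies to $G$. For a finite nontrivial $B\in\mathcal N$, embed $\operatorname{Sk}B$ in $G$ and extend to $B$ by that lemma. Hence $\mathcal K=\mathcal N$. ∎

## 7. Proof of Theorem A(b)

### The quasivarieties

For $n\ge1$ consider the quasi-identity

**(U$_n$)** If $u_0,\dots,u_n$ are pairwise disjoint skeletal elements and $a\wedge u_i^*\le c$ for all $i$, then $a\le c$.

It holds in $S_n$, where some $u_i$ must be 0, and it fails in $S_{n+1}$.

Conversely, let a finite $A$ satisfy (U$_n$), and let $a\not\le c$. Choose $j\le a$ minimal with $j\not\le c$. Each atom $u\le j^{**}$ of $\operatorname{Sk}A$ has $j\wedge u^*<j$, hence $j\wedge u^*\le c$. By (U$_n$) there are at most $n$ such atoms. So $h_j$ separates $a$ from $c$, and its target embeds in $S_n$. By local finiteness, (U$_n$) axiomatizes $\mathcal Q_n$ within $\mathcal P$.

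Suppose a distributive $A$ fails (U$_n$). Lemma 1 gives $t\ne1$ above all $u_i^*$, and $t$ is dense because $u_0\le u_1^*$. Enlarge $u_0$ so that the $u_i$ partition 1. Together with $t$ they generate $S_{n+1}$. Also, a non-Boolean distributive algebra contains $S_1$, by Lemma 2.

It follows that a quasivariety generated by distributive algebras is trivial, Boolean, some $\mathcal Q_n$, or $\mathcal P$. Only the $\mathcal Q_n$ remain to be treated.

### The axioms

Fix $n$. A *frame* for a dense $d$ is a tuple of pairwise disjoint skeletal elements $u_1,\dots,u_n$ with all $u_i^*\le d$. Two frames are *disjoint* if their joins are. We show that the e.c. members of $\mathcal Q_n$ are exactly those satisfying (D) and the following.

- **(N1)** For dense $d\le d'$ there is a dense $z$ with $d=d'\wedge z$ such that $d'$ and $z$ have disjoint frames.
- **(N2)** For dense $d<1$ there is $z$ with $d<z<1$.
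- **(N3)** For dense $d$ and nonzero skeletal $b_1,\dots,b_n$, some dense $z\ne1$ has a frame $(u_i)$, with $u_i\le b_i$, that is disjoint from a frame for $d$.

**Necessity.** (D) and (N1) hold in $S_n$ and its powers, hence in e.c. members of $\mathcal Q_n$. For (N2) use $(d,1)\in A^2$.

For (N3), embed $A$ in a power $A'$ of $S_n$. Choose ultrafilters $F_i\ni b_i$ of $\operatorname{Sk}A$, and define $f:A\to2^n\le S_n$ by $f(a)=\{i:a^{**}\in F_i\}$. Embed $A$ in $A'\times S_n$ by $(\mathrm{id},f)$. Take $z=(1,e)$ and $u_i=(0,\{i\})$. If $(v_i)$ is a frame for $d$ in $A'$, the elements $(v_i,0)$ form the required frame for $d$.

**Sufficiency.** As in [1, 11], we reduce to finite products of subdirectly irreducible algebras. Let $A\in\mathcal Q_n$ satisfy the axioms.

For dense $d$, let $[d]$ be the set of homomorphisms $h:A\to S_n$ with $h(d)=e$. This set determines $d$, and $[d\wedge d']=[d]\cup[d']$. A disjoint skeletal tuple $(u_i)$ is a frame for $d$ exactly when every $h\in[d]$ maps it onto the $n$ atoms of $2^n$. This has two consequences.

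- If a skeletal $w$ lies above some frame for $d$, then any frame $(u_i)$ for $d$ can be *cut* to the frame $(u_i\wedge w)$.
- Elements with disjoint frames have disjoint sets $[d]$. So by (N1), the sets $[d]$ form a ring of sets.

A *block system* is a list of dense $d_1,\dots,d_p\ne1$ with pairwise disjoint frames $(u_{j1},\dots,u_{jn})$. It is *full* if the $u_{ji}$ join to 1. By Lemma 3, a full system defines a homomorphism $S_n^p\to A$ sending the skeletal atoms to the $u_{ji}$ and $e_j$ to $d_j$. Its composite with any $h\in[d_j]$ is the $j$th projection up to an automorphism, so it is an embedding. Every embedding $S_n^p\to A$ arises in this way.

We can *insert a block below* given nonzero skeletal $b_1,\dots,b_n$. Apply (N3) to $d=\bigwedge_jd_j$, cut the old frames by $(\bigvee_iu_i)^*$, and add $z$ with its frame.

*Step 1: every finite $C\le A$ lies in a subalgebra isomorphic to some $S_n^p$.*

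By Lemma 2, write each $a\in C$ as $a^{**}\wedge d_a$ with $d_a$ dense. By (N1), every dense $d$ has a frame $(u_i)$. For skeletal $b$ we have $(u_i\wedge b)^*\wedge(u_i\wedge b^*)^*\le d$. Distributivity then gives $d=d'\wedge d''$, where frames for $d'$ and $d''$ are obtained by replacing $u_i$ with $u_i\wedge b$ and $u_i\wedge b^*$, respectively.

Call a frame *fine* if each entry lies below an atom of $\operatorname{Sk}C$. By iteration, each $d_a$ is a finite meet of elements with fine frames. The corresponding sets generate a finite ring of sets, with atoms $[d_1],\dots,[d_m]$. Each $d_j$ inherits a fine frame, and each $d_a$ is a meet of some $d_j$.

For $j\ne k$, (N1) applied to $d_j\wedge d_k\le d_j$ must return $z=d_k$. So $d_j$ and $d_k$ have disjoint frames. Cutting the fine frames accordingly gives a block system with fine frames.

For each atom $u$ of $\operatorname{Sk}C$, insert a block below $u,\dots,u$. Then enlarge one frame entry below each $u$ by the uncovered part of $u$. The resulting system is full. Its subalgebra contains $\operatorname{Sk}C$ and all $d_a$, hence $C$.

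*Step 2: given an embedding $g:S_n^p\to A$ and a homomorphism $f:S_n^p\to S_n$, there is an embedding $g':S_n^{p+1}\to A$ with $g'(x,f(x))=g(x)$.*

Suppose $f(e_j)=e$ for some $j$. Then $f$ maps the skeletal atoms of the $j$th factor onto the atoms of $2^n$. So $f$ is the $j$th projection up to an automorphism, which we may take to be the identity. By (N2) and (N1), write $d_j=d'\wedge z$, where $d',z\ne1$ have disjoint frames. Let $w$ be the join of the frame for $z$. Replace block $j$ by $d'$ with frame $(u_{ji}\wedge w^*)_i$, and add $z$ with frame $(u_{ji}\wedge w)_i$.

Otherwise $f(e_j)=1$ for all $j$. For each $i\le n$, let $v_i$ be the skeletal atom of $S_n^p$ with $i\in f(v_i)$. Insert a block below $g(v_1),\dots,g(v_n)$.

In both cases the new system is full and defines $g'$. The required identity holds on the skeletal atoms and the $e_j$, which generate $S_n^p$.

*Step 3: $A$ is e.c.*

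Suppose a finite system over $A$ has a solution in an extension in $\mathcal Q_n$. By Step 1, its parameters lie in a subalgebra $P\cong S_n^p$ of $A$. The subalgebra generated by $P$ and the solution is finite, so it embeds in some $S_n^q$.

For each $j\le p$, some coordinate of this embedding sends $e_j$ to $e$. Hence, up to an automorphism of $S_n^q$, its restriction to $P$ has the form
$$x\mapsto(x,f_1(x),\dots,f_{q-p}(x)).$$
Applying Step 2 a total of $q-p$ times embeds $S_n^q$ in $A$ over $P$. This carries the solution into $A$ and completes the proof of Theorem A. ∎

I do not know whether every finitely generated quasivariety of p-semilattices has a finitely axiomatizable model companion.

## References

1. J. Adler, *The model companion of the class of pseudocomplemented semilattices is finitely axiomatizable*, Algebra Universalis (2014). Theorem numbers refer to the revised version, arXiv:1203.3155.
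2. J. Adler, *The countable existentially closed pseudocomplemented semilattice*, arXiv:1203.6700.
3. J. Adler, R. Rupp, J. Schmid, *The class of algebraically closed p-semilattices is finitely axiomatizable*, Algebra Universalis 70 (2013), 287–308.
4. M. E. Adams, M. Gould, *A construction for pseudocomplemented semilattices and two applications*, Proc. Amer. Math. Soc. 106 (1989), 899–905.
5. M. H. Albert, S. Burris, *Finite axiomatizations for existentially closed posets and semilattices*, Order 3 (1986), 169–178.
6. S. Burris, H. Werner, *Sheaf constructions and their elementary properties*, Trans. Amer. Math. Soc. 248 (1979), 269–309.
7. L. Carai, S. Ghilardi, *Existentially closed Brouwerian semilattices*, arXiv:1702.08352.
8. O. Frink, *Pseudo-complements in semi-lattices*, Duke Math. J. 29 (1962), 505–514.
9. C. Gerber, J. Schmid, *The model companion of Stone semilattices*, Z. Math. Logik Grundlag. Math. 37 (1991), 501–512.
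10. G. T. Jones, *Pseudo-complemented semi-lattices*, Ph.D. thesis, UCLA, 1972.
11. J. Schmid, *Model companions of distributive p-algebras*, J. Symbolic Logic 47 (1982), 680–688.
12. J. Schmid, *Algebraically closed p-semilattices*, Arch. Math. 45 (1985).
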